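\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\def\K{{\bf K}}
\def\eps{{\varepsilon}}
\def\bE{{\mathbb E}}
\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\qed{{\hfill $\Box$ \bigskip}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Small time asymptotics for Brownian motion with critical drift:\\
optimal remainders and a rectifiability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be the heat kernel of $\frac12\Delta+\mu\cdot\nabla$ on $\bR^d$, where the measure $\mu$ has a small weak form bound, and let $p$ be the Gaussian kernel. We give two-sided bounds on $\log(q/p)$ which, for $d\geq3$, have the optimal order for every growth modulus of $\mu$. For Kato class drifts they are $-o(t^{-1/3})$ and $o(t^{-1})$. Varadhan's formula and the small time large deviation principle hold whenever the critical singularities of $\mu$ lie in a purely unrectifiable set. For $d\geq 3$, no other Borel set has this property.
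\end{abstract}

\section{Introduction}

Varadhan \cite{V} proved that the heat kernel $q$ of a uniformly elliptic operator with H\"older coefficients determines the associated Riemannian distance through the limit of $t\log q(t,x,y)$. When the second order part is $\frac12\Delta$, his formula reads
\begin{equation}\label{e:V}
\lim_{t\downarrow0}t\log q(t,x,y)=-|x-y|^2/2 .
\end{equation}
Norris \cite{N} obtained the formula for divergence form operators with measurable coefficients. A set-to-set version holds for all symmetric strongly local Dirichlet forms \cite{AH}. It also holds for certain lower order perturbations, including drifts in $L^d+L^\infty$ \cite{HM}.

\medskip

We consider the operator $\frac12\Delta+\mu\cdot\nabla$ on $\bR^d$, $d\geq2$, where $\mu$ is an $\bR^d$-valued Radon measure. We write $\nu=|\mu|$ for its total variation, $B(x,r)$ for open balls, and $p(t,x,y)=(2\pi t)^{-d/2}e^{-|x-y|^2/(2t)}$.

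\begin{definition}\rm
The measure $\mu$ is in the Kato class $\K_{d,1}$ if $\sup_x\int_{B(x,r)}|x-z|^{1-d}\nu(dz)\to0$ as $r\downarrow0$. It has weak form bound $\delta$ if, for some $\lambda>0$,
\begin{equation}\label{e:F}
\int f^2\,d\nu\leq\delta\,\|(\lambda-\Delta)^{1/4}f\|_{L^2(\bR^d)}^2\quad\hbox{for all }f\in C_c^\infty(\bR^d).
\end{equation}
\end{definition}

For $\mu\in\K_{d,1}$ and $d\geq3$, Bass and Chen \cite{BC} constructed the diffusion, and Kim and Song \cite{KS} obtained Gaussian bounds for its density $q$. Chen, Fang and Zhang \cite{CFZ} then proved a small time large deviation principle, and proved \eqref{e:V} uniformly for bounded $|x-y|$. Their theorem is our starting point. It has a kinetic analogue, due to Ren, Yang and Zhang \cite{RYZ}.

For critical drifts the closest work is that of Feng and Zhao \cite{FZ}, who treat divergence-free drifts of any size. They prove \eqref{e:V} for such drifts in $L^{d,\infty}$, and the bound $\log(q/p)\geq-O(t^{-1/2})$ for such drifts in $L^\infty_t{\rm BMO}_x^{-1}$. They also give a time-dependent counterexample to \eqref{e:V}.

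We make no assumption on the divergence, and we assume \eqref{e:F} with $\delta\leq\delta_0(d)$. This condition was introduced by Semenov \cite{S}, and Kinzebulatov \cite{K1} used it to construct Feller processes with measure drifts. Kato measures and $L^d$ fields satisfy it for every $\delta>0$. It also covers fields that are small in $L^{d,\infty}$ or in a critical Morrey space of exponent larger than one, and sums of all these; see \cite{K1,K2}. We do not optimize $\delta_0$. Some restriction is needed, because a strongly attracting drift $-az/|z|^2$ traps the process at the origin.

Gaussian bounds fail in this class. For the drift $az/|z|^2$ with $|a|$ small, $q(t,0,y)$ is a multiple of $|y|^{2a}t^{-a}p(t,0,y)$. Our estimates therefore contain a locally integrable function $H(y)$, which is bounded for Kato drifts. They hold for every $x$ and every $y$ in the set $D=\{H<\infty\}$.

\medskip

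Our first result gives the size of the remainder in \eqref{e:V} in terms of
$$
\omega(r)=\sup_{x\in\bR^d,\ 0<s\leq r}s^{1-d}\nu(B(x,s)).
$$
The general bounds are in Theorem \ref{T:rem}. For every $\mu\in\K_{d,1}$ they give, uniformly for bounded $|x-y|$,
\begin{equation}\label{e:Kato}
-o(t^{-1/3})\leq\log\frac{q(t,x,y)}{p(t,x,y)}\leq o(t^{-1}),
\end{equation}
whereas \cite{CFZ} gives $o(t^{-1})$ on both sides. If $\omega(r)=O(r^\beta)$ with $0<\beta<1$, as for the fractal drifts of \cite{BC}, they give
\begin{equation}\label{e:power}
-O\big(t^{-\frac{1-\beta}{3-\beta}}\big)\leq\log\frac{q(t,x,y)}{p(t,x,y)}\leq O\big(t^{-\frac{1-\beta}{1+\beta}}\big).
\end{equation}
For $d\geq3$ all four bounds are optimal, as are their analogues for a general modulus (Theorem \ref{T:opt}). The lower bound $-O(t^{-1/3})$ holds for every drift in our class.

The upper bound in \eqref{e:V} depends on the geometry of the singularities.

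\begin{definition}\rm
The critical set of $\mu$ is
$$
\Sigma(\mu)=\Big\{z:\ \limsup_{w\to z,\ r\downarrow0}r^{1-d}\nu(B(w,r))>0\Big\}.
$$
A set is purely unrectifiable if it meets every Lipschitz curve in a set of length zero.
\end{definition}

Kato drifts have an empty critical set. Our second result is that \eqref{e:V} and the large deviation principle hold whenever $\Sigma(\mu)$ is purely unrectifiable. They also hold for all drifts of our class that lie in $L^{d,\infty}_{\rm loc}$, and for the whole class when $d=2$ (Theorem \ref{T:Var}). Together with Theorem \ref{T:fail}, this gives the following criterion for a Borel set $S\subset\bR^d$, $d\geq3$, and any $0<\delta\leq\delta_0$.
\begin{quote}\it
Formula \eqref{e:V} holds for every drift with weak form bound $\delta$ and critical set contained in $S$ if and only if $S$ is purely unrectifiable.
\end{quote}

In Section \ref{S:2} we construct $q$ by the perturbation series, as in \cite{KS}, and bound $|q-p|$ by a quantity whose averages are linear in $\nu$. Section \ref{S:3} iterates this bound over about $|x-y|^2/t$ time steps. The lower bound there comes from Jensen's inequality for a randomly displaced Brownian bridge, a relative of the moving Gaussian averages of \cite{N}. Section \ref{S:4} uses Davies' method \cite{D} with a Lipschitz weight that is flattened where the drift is large. Flattened weights are also used in \cite{FZ}, and their link with unrectifiable sets is familiar from \cite{ACP}. Section \ref{S:5} contains the examples.

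The constants $C,c>0$ depend only on $d$ and may change from line to line. Replacing $\mu$ by $\lambda^{(d-1)/2}\mu(\lambda^{-1/2}\,\cdot\,)$, which is Brownian scaling, we assume that \eqref{e:F} holds with $\lambda=1$.

\section{The transition density}\label{S:2}

Fix a smooth radial probability density $\varphi$ supported in $B(0,1)$, and put $\varphi_\eps=\eps^{-d}\varphi(\cdot/\eps)$. By \eqref{e:om} below, $b^\eps=\varphi_\eps*\mu$ is smooth and bounded. Let $q^\eps$ be the heat kernel of $\frac12\Delta+b^\eps\cdot\nabla$, and let $G(t,x,y)=t^{-d/2}e^{-|x-y|^2/(8t)}$.

\begin{theorem}\label{T:q}
There is $\delta_0=\delta_0(d)\in(0,1)$ with the following property. If $\delta\leq\delta_0$, there are locally integrable functions $0\leq U_r\leq H_r\leq H$, $0<r\leq1$, with $U_r\leq1$, such that
$$
q(t,x,y)=\lim_{\eps\downarrow0}q^\eps(t,x,y)
$$
exists for $0<t\leq1$, $x\in\bR^d$ and $y\in D=\{H<\infty\}$. The limit is the transition density of a conservative Markov process $(X,\bP_x)$ with continuous paths. For $t=r^2\leq1$ and $0<\sigma\leq1$,
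\begin{align}
|q(t,x,y)-p(t,x,y)|&\leq2G(t,x,y)\big(U_r(x)+H_r(y)\big),\label{e:one}\\
\int|q-p|(t,x,y)\,e^{|x-y|^2/(16t)}dy&\leq C\big(\delta\sigma^{1/4}+\sigma^{1-d}\eta_r(x)\big),\label{e:TV}\\
\bP_x\big(X_t\in B(w,\sigma r)\big)&\geq c\,\sigma^Ce^{-C|x-w|^2/t}\qquad(w\in\bR^d),\label{e:ball}\\
q(t,x,y)&\geq c\,t^{-d/2}e^{-CH_r(y)-C|x-y|^2/t},\label{e:rough}
\end{align}
where $\eta_r(x)=r^{1-d}\int e^{-|x-z|/r}\nu(dz)$. If $Z$ is Gaussian with any mean and covariance $s^2I$, where $s\geq r/2$, then
\begin{equation}\label{e:avg}
\bE H_r(Z)\leq Cr\,\omega(s)/s .
\end{equation}
If $\mu\in\K_{d,1}$ and $\lambda$ is chosen large enough before rescaling, then $H\leq1$.
\end{theorem}

For $\mu\in\K_{d,1}$ and $d\geq3$, the density of the Bass--Chen process is the limit of the mollified heat kernels \cite{KS}. So in that case $q$ is the kernel studied in \cite{CFZ}.

We first record some consequences of \eqref{e:F}. The kernel of $(1-\Delta)^{-1/2}$ is at least $c|z-w|^{1-d}e^{-2|z-w|}$. By duality, the operator
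$$
Tf(z)=\int|z-w|^{1-d}e^{-2|z-w|}f(w)\,\nu(dw)
$$
therefore has norm at most $C\delta$ on $L^2(\nu)$. Testing $T$ on indicators of balls, and covering large balls by small ones, we get
\begin{equation}\label{e:om}
\omega(1)\leq C\delta,\qquad\frac{\omega(R)}R\leq C\frac{\omega(r)}r,\qquad\eta_r\leq C\omega(r)\qquad(0<r\leq R<\infty).
\end{equation}
In particular, $\nu$ has no atoms. For $0<r\leq1$ set
$$
k_r(z)=|z|^{1-d}e^{-3|z|/r},\qquad l_r(z)=\min(1,|z|/r)^{3/4}k_r(z),
$$
and define $K_rf=k_r*(f\nu)$ and $L_rf=l_r*(f\nu)$.

\begin{lemma}\label{L:pot}
For $0<r\leq1$, $R\geq r$, $0<\sigma\leq1$ and integers $k\geq0$,
\begin{align}
R^{-d}\int e^{-|x-z|/R}K_r^{k+1}1(z)\,dz&\leq C(C\delta)^k\,\frac rR\,\eta_R(x),\label{e:a}\\
L_rK_r^k1(x)&\leq(C\delta)^k\big(C\delta\sigma^{1/4}+\sigma^{1-d}\eta_r(x)\big).\label{e:b}
\end{align}
\end{lemma}

\noindent{\bf Proof.} Let $\chi(z)=e^{-|x-z|/(2R)}$. Then $\chi K_rf\leq T(\chi f)$ for $f\geq0$, so
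\begin{equation}\label{e:lin}
\int\chi^2K_r^k1\,d\nu\leq\int\chi\,T^k\chi\,d\nu\leq(C\delta)^kR^{d-1}\eta_R(x).
\end{equation}
Since $\int\chi(z)^2k_r(z-w)dz\leq Cr\chi(w)^2$, this proves \eqref{e:a}.

For \eqref{e:b} we use the Morrey norm
$$
\|f\|_*^2=\sup_{z\in\bR^d,\ s\leq r}r^{-1}s^{2-d}\int_{B(z,s)}f^2d\nu .
$$
By \eqref{e:om}, $\|1\|_*\leq C\delta^{1/2}$. The Cauchy--Schwarz inequality, together with a covering when $s>r$, gives for all $s>0$
\begin{equation}\label{e:mor}
\int_{B(z,s)}|f|\,d\nu\leq C\delta^{1/2}\|f\|_*\,r^{1/2}s^{d-3/2}(1+s/r)^{3/2}.
\end{equation}
Given $z$ and $s\leq r$, write $f=f_1+f_2$ with $f_1=f{\bf 1}_{B(z,2s)}$. The bound on $T$ gives $\int(K_rf_1)^2d\nu\leq C\delta^2rs^{d-2}\|f\|_*^2$. Summing \eqref{e:mor} over dyadic annuli gives $|K_rf_2|\leq C\delta^{1/2}(r/s)^{1/2}\|f\|_*$ on $B(z,s)$, a ball of $\nu$-measure at most $C\delta s^{d-1}$. Hence $\|K_rf\|_*\leq C\delta\|f\|_*$, and $\|K_r^k1\|_*\leq C\delta^{1/2}(C\delta)^k$.

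By \eqref{e:mor}, the ball $B(x,\sigma r)$ now contributes at most $C\delta(C\delta)^k\sum_{j\geq0}(2^{-j}\sigma)^{1/4}$ to $L_rK_r^k1(x)$. By \eqref{e:lin} with $R=r$, its complement contributes at most $\sigma^{1-d}(C\delta)^k\eta_r(x)$. \qed

\noindent{\bf Proof of Theorem \ref{T:q}.} {\it Step 1: the series.} Let $t=r^2\leq1$ and $\eps\leq r$. Since $b^\eps$ is bounded, the classical Duhamel series $q^\eps=p+\sum_{k\geq1}I_k^\eps$ is valid. With $z_0=x$ and $z_{k+1}=y$, put
$$
\Phi(z_1,\dots,z_k)=\int_{s_0+\dots+s_k=t}p(s_0,z_0,z_1)\bigotimes_{i=1}^k\nabla_{z_i}p(s_i,z_i,z_{i+1})\,ds_1\cdots ds_k ,
$$
where all $s_i>0$. If $\xi_1,\dots,\xi_k$ are independent with density $\varphi_\eps$, then
$$
I_k^\eps(t,x,y)=\int\bE\Phi(z_1+\xi_1,\dots,z_k+\xi_k)\cdot\mu(dz_1)\otimes\dots\otimes\mu(dz_k).
$$
We have $p(s,z,0)+s^{1/2}|\nabla_zp(s,z,0)|\leq Cs^{-d/2}e^{-|z|^2/(4s)}$, and
$$
\int_0^ts^{-(d+1)/2}e^{-|z|^2/(8s)}ds\leq Ck_r(z),\qquad\frac1r\int_0^ts^{-d/2}e^{-|z|^2/(8s)}ds\leq Cl_r(z).
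$$
The last estimate uses $\sqrt s/r\leq(\sqrt s/r)^{3/4}\leq1$.

Since $\sum_i|z_i-z_{i+1}|^2/s_i\geq|x-y|^2/t$, half of the Gaussian exponents in $\Phi$ produces the factor $e^{-|x-y|^2/(8t)}$. Some $s_j$ is at least $t/(k+1)$. We bound the $j$th factor by its supremum and integrate each of the other times over $(0,t)$. This yields
\begin{equation}\label{e:Phi}
|\Phi(z_1,\dots,z_k)|\leq C^kG(t,x,y)\sum_{j=0}^k\ \prod_{0\leq i\leq k,\ i\neq j}\kappa_i(z_i-z_{i+1}),
\end{equation}
where $\kappa_0=l_r$ and $\kappa_i=k_r$ for $i\geq1$.

For $|a|\leq\eps$ we have $\bE\kappa_i(z+a\pm\xi_1)\leq C\kappa_i(z)$, as one sees by treating $|z|\geq4\eps$ and $|z|<4\eps$ separately. In the $j$th term of \eqref{e:Phi}, evaluated at the shifted points, integrate $\xi_j,\dots,\xi_1$ and then $\xi_{j+1},\dots,\xi_k$, in this order. Each variable occurs in only one factor when its turn comes. So \eqref{e:Phi} also bounds $\bE|\Phi(z_1+\xi_1,\dots,z_k+\xi_k)|$, with a larger constant $C_1$. Therefore
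\begin{equation}\label{e:Ik}
|I_k^\eps(t,x,y)|\leq C_1^kG(t,x,y)\Big(K_r^k1(y)+\sum_{j=1}^kL_rK_r^{j-1}1(x)\,K_r^{k-j}1(y)\Big).
\end{equation}

{\it Step 2: the limit.} Let $c_0=(2\pi)^{-d/2}/8$, and define
$$
V_r=\sum_{k\geq1}C_1^kK_r^k1,\qquad U_r=\sum_{k\geq1}C_1^kL_rK_r^{k-1}1,\qquad
H_r=V_r+\#\{j\geq0:V_{2^{-j}r}>c_0\}.
$$
Then $U_r\leq V_r\leq H_r$, and $V_r$ and $H_r$ increase with $r$. Set $H=H_1$. If $\delta_0$ is small, Lemma \ref{L:pot} and the inequality $H_r\leq C\sum_{j\geq0}V_{2^{-j}r}$ give
\begin{equation}\label{e:UH}
U_r\leq C(\delta\sigma^{1/4}+\sigma^{1-d}\eta_r),\qquad R^{-d}\int e^{-|x-z|/R}H_r(z)dz\leq C\frac rR\,\eta_R(x)\quad(R\geq r).
\end{equation}
Thus $H$ is locally integrable, and $R=2s$ gives \eqref{e:avg}. Taking $\sigma=1$ and decreasing $\delta_0$, we have $U_r\leq c_0$. For a Kato drift, $\sup K_11$ tends to $0$ as the rescaling parameter $\lambda$ tends to infinity. For large $\lambda$ we then have $H=V_1\leq c_0$.

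Summing \eqref{e:Ik} gives
\begin{equation}\label{e:UV}
|q^\eps-p|(t,x,y)\leq G(t,x,y)\big(U_r(x)+2V_r(y)\big).
\end{equation}
The function $\Phi$ is continuous wherever consecutive points among $z_0,\dots,z_{k+1}$ are distinct, and this is the case $\nu^{\otimes k}$-almost everywhere. By dominated convergence, $q=\lim q^\eps$ exists for $y\in D$ and satisfies \eqref{e:UV}. This gives \eqref{e:one}, and \eqref{e:UH} then gives \eqref{e:TV}. The same domination shows that $q$ is nonnegative, has total mass one and satisfies the Chapman--Kolmogorov equation at every $y\in D$. By \eqref{e:TV},
\begin{equation}\label{e:tail}
\int q(t,x,y)e^{|x-y|^2/(16t)}dy\leq C,
\end{equation}
so Kolmogorov's criterion provides a version of $X$ with continuous paths.

{\it Step 3: lower bounds.} By \eqref{e:TV} with $\sigma=1$, if $\delta_0$ is small then
$$
\bP_z\big(X_s\in B(z',\sqrt s)\big)\geq c\quad\hbox{whenever }s\leq1\hbox{ and }|z-z'|\leq2\sqrt s .
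$$
Apply this to $n=\lfloor2|x-w|^2/t\rfloor+1$ steps of duration $t/(2n)$, with centres equally spaced on the segment from $x$ to $w$. Continue with steps of durations $t/4,t/8,\dots,2^{-m}t,2^{-m}t$, all centred at $w$, where $m\geq2$ is the least integer with $2^{-m}\leq\sigma^2$. The Markov property gives \eqref{e:ball}.

Finally, let $j=\#\{i\geq0:V_{2^{-i}r}(y)>c_0\}\leq H_r(y)$ and $s=2^{-j-1}r$. Then $V_s(y)\leq c_0$, so \eqref{e:UV} gives $q(s^2,\cdot,y)\geq c_0s^{-d}$ on $B(y,s)$. Hence $q(t,x,y)\geq c_0r^{-d}\,\bP_x(X_{t-s^2}\in B(y,s))$, and \eqref{e:rough} follows from \eqref{e:ball}. \qed

From now on we assume $\delta\leq\delta_0$.

\section{Small time remainder estimates}\label{S:3}

\begin{theorem}\label{T:rem}
There is $c_1=c_1(d)>0$ such that the following holds for $0<t\leq1$, $x\in\bR^d$ and $y\in D$. For every $h\in(0,1]$ and every $\rho>0$ with $|x-y|\rho\,\omega(\rho)\leq c_1t$,
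\begin{equation}\label{e:main}
\exp\Big(-C\Big(1+H(y)+\frac{h^2}t+\frac{|x-y|\omega(h)}h\Big)\Big)\leq\frac{q(t,x,y)}{p(t,x,y)}\leq C(1+H(y))\exp\Big(\frac t{\rho^2}\Big).
\end{equation}
\end{theorem}

For a Kato drift we have $\omega(0+)=0$. Taking $h=at^{1/3}$ and $\rho=t/a$, with $a>0$ arbitrarily small, gives \eqref{e:Kato}.

More generally, call $\phi:(0,\infty)\to(0,\infty)$ a {\it modulus} if it is continuous and increasing, $\phi(0+)=0$, and $F(r)=\phi(r)/r$ is non-increasing with $F(0+)=\infty$. Define $h_t$ and $\rho_t$ by
\begin{equation}\label{e:scales}
h_t^2=tF(h_t),\qquad\rho_t^2F(\rho_t)=t .
\end{equation}
If $\omega(r)=O(\phi(r))$ as $r\downarrow0$, take $h=h_t$ and let $\rho$ be a small multiple of $\rho_t$. Uniformly for bounded $|x-y|+H(y)$, this gives
\begin{equation}\label{e:mod}
-O(F(h_t))\leq\log\frac{q(t,x,y)}{p(t,x,y)}\leq O(F(\rho_t)).
\end{equation}
The case $\phi(r)=r^\beta$ is \eqref{e:power}.

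\medskip

If $|x-y|^2\leq t$, then \eqref{e:main} follows from \eqref{e:one} and \eqref{e:rough}. In the next two proofs we therefore assume $|x-y|^2>t$ and set
$$
n=\lceil|x-y|^2/t\rceil\geq2,\qquad r=\sqrt{t/n},\qquad\hbox{so that}\quad|x-y|\leq nr\leq\sqrt2\,|x-y| .
$$

\begin{proposition}\label{P:up}
The upper bound in \eqref{e:main} holds.
\end{proposition}

\noindent{\bf Proof.} Let $v=(y-x)/t$, so that $1/\sqrt2\leq r|v|\leq1$. Put $\pi_a(z,w)=p(ar^2,z+r^2v,w)$. By \eqref{e:one},
$$
e^{v\cdot(w-z)-r^2|v|^2/2}q(r^2,z,w)\leq\pi_1(z,w)+C\pi_8(z,w)U_r(z)+C\pi_8(z,w)H_r(w).
$$
The $n$-fold composition of the left side, through points $x=z_0,z_1,\dots,z_n=y$, equals $e^{|x-y|^2/(2t)}q(t,x,y)$. Expand the composition of the right side into $3^n$ terms.

In a given term, call $i\in\{1,\dots,n-1\}$ marked if $U_r(z_i)$ or $H_r(z_i)$ occurs. Since $U_r\leq\min(1,H_r)$, the product of these factors at a marked index is at most $H_r(z_i)$. The two endpoints contribute at most $1+H(y)$. A given set of $k$ marked indices arises from at most $4\cdot3^k$ terms, each containing at most $2k+2$ constants $C$.

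The marked indices cut the chain into pieces of lengths $m_0,\dots,m_k\geq1$ with sum $n$. After the unmarked points are integrated out, a piece of length $m$ becomes a Gaussian convolution kernel with variance between $mr^2$ and $8mr^2$ in each coordinate. Bound a longest piece, say the $j$th, by $C((k+1)/t)^{d/2}$. Then integrate the marked points successively, moving from this piece towards the endpoints. By \eqref{e:avg} and \eqref{e:om}, each piece $i\neq j$ contributes at most $Cm_i^{-1/2}\omega(r\sqrt{m_i})$.

The marked set is determined by $j$ and $(m_i)_{i\neq j}$. With $M=\rho^2/r^2$ we have $1\leq e^{t/\rho^2}\prod_{i\neq j}e^{-m_i/M}$. Hence
$$
\frac{q(t,x,y)}{p(t,x,y)}\leq C(1+H(y))\,e^{t/\rho^2}\sum_{k\geq0}(k+1)^{1+d/2}\Big(C\sum_{m\geq1}e^{-m/M}\frac{\omega(r\sqrt m)}{\sqrt m}\Big)^k .
$$
By \eqref{e:om}, $\omega(r\sqrt m)\leq C(1+\sqrt{m/M})\omega(\rho)$. So the inner sum is at most
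$$
C\sqrt M\,\omega(\rho)\leq C|v|\rho\,\omega(\rho)\leq Cc_1 .
$$
For small $c_1$ the series in $k$ is bounded by a constant. \qed

\begin{proposition}\label{P:low}
The lower bound in \eqref{e:main} holds.
\end{proposition}

\noindent{\bf Proof.} Put $Q(z,w)=q(r^2,z,w)/p(r^2,z,w)$ and $u=|z-w|/r$. By \eqref{e:one}, $|Q-1|\leq Ce^{3u^2/8}(U_r(z)+H_r(w))$. If $Q\geq1/2$, the negative part of $\log Q$ satisfies $\log^-Q\leq2|Q-1|$. If $Q<1/2$, then $1\leq2|Q-1|$, and \eqref{e:rough} gives $\log^-Q\leq C(1+u^2)|Q-1|+CH_r(w)$. In both cases
\begin{equation}\label{e:log}
\log^-Q(z,w)\leq Ce^{7u^2/16}\big(U_r(z)+H_r(w)\big).
\end{equation}

We may assume $h\leq h_*:=rn^{2/3}$. Indeed, if $h_*<h\leq1$, then
$$
h_*^2/t+|x-y|\omega(h_*)/h_*\leq Cn^{1/3}\leq Ch^2/t ,
$$
so the bound for $h_*$ implies the bound for $h$. For $0\leq i\leq n$ let
$$
a_i=\frac h4\Big(\frac{\min(i,n-i)}n\Big)^{2/3}.
$$
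Then $a_0=a_n=0$ and
\begin{equation}\label{e:ai}
|a_i-a_{i-1}|\leq\frac r4,\qquad\sum_{i=1}^n(a_i-a_{i-1})^2\leq\frac{Ch^2}n,\qquad\sum_{i=1}^{n-1}\frac1{a_i}\leq\frac{Cn}h .
\end{equation}

Let $Y_i$ be the position at time $ir^2$ of a Brownian bridge from $x$ to $y$ of duration $t$. By the Chapman--Kolmogorov equation,
$$
q(t,x,y)/p(t,x,y)=\bE\prod_{i=1}^nQ(Y_{i-1},Y_i).
$$
Let $Z_i=Y_i+a_i\xi$, where $\xi$ is an independent standard Gaussian vector. Given $\xi$, the law of $(Z_i)$ has relative entropy $|\xi|^2\sum_i(a_i-a_{i-1})^2/(2r^2)$ with respect to the law of $(Y_i)$. Change measure, apply Jensen's inequality and average over $\xi$. This gives
\begin{equation}\label{e:Jen}
\log\frac{q(t,x,y)}{p(t,x,y)}\geq-\frac{Ch^2}t-\sum_{i=1}^n\bE\log^-Q(Z_{i-1},Z_i).
\end{equation}

The increment $Z_i-Z_{i-1}$ has a mean of length at most $r$, and variance at most $\frac{17}{16}r^2$ in each coordinate. Since $2\cdot\frac7{16}\cdot\frac{17}{16}<1$, the variable
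$$
\Lambda_i=\exp\big(7|Z_i-Z_{i-1}|^2/(16r^2)\big)
$$
has expectation at most $C$. Under the probability measure with density $\Lambda_i/\bE\Lambda_i$, the vector $(Z_1,\dots,Z_{n-1})$ is still Gaussian. Its inverse covariance matrix has decreased, in the same way in each of the $d$ coordinates. So each $Z_m$, $0<m<n$, has covariance $s^2I$ with
$$
s^2\geq r^2m(n-m)/n+a_m^2\geq\max(r^2/2,a_m^2).
$$
By \eqref{e:avg} and \eqref{e:om}, it follows that $\bE[\Lambda_iH_r(Z_m)]\leq Cr\omega(h)/a_m$. Now use \eqref{e:log}, with $U_r\leq H_r$ at the interior points and $U_r(x)\leq1$. By \eqref{e:ai},
$$
\sum_{i=1}^n\bE\log^-Q(Z_{i-1},Z_i)\leq C(1+H(y))+Cnr\,\omega(h)/h .
$$
Since $nr\leq\sqrt2|x-y|$, the claim follows from \eqref{e:Jen}. \qed

Theorem \ref{T:rem} follows from Propositions \ref{P:up} and \ref{P:low}.

\section{Small time asymptotics and large deviations}\label{S:4}

For $R\geq1$, let ${\cal G}_R$ be the set of $R$-Lipschitz curves $\gamma:[0,R]\to\bR^d$ such that $|\gamma(0)|\leq R$ and $e\cdot(\gamma(s)-\gamma(0))\equiv s$ for some unit vector $e$. These Lipschitz graphs form a compact set in the uniform topology. Consider the condition
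\begin{equation}\label{e:T}
\lim_{r\downarrow0}\ \sup_{\gamma\in{\cal G}_R}\int_0^Rr^{1-d}\nu\big(B(\gamma(s),r)\big)\,ds=0\quad\hbox{for every }R\geq1 .
\end{equation}
It is preserved when drifts are added.

\begin{theorem}\label{T:Var}
Suppose that \eqref{e:T} holds. This is the case if $\Sigma(\mu)$ is purely unrectifiable, if $\mu=b\,dz$ with $b\in L^{d,\infty}_{\rm loc}$, or if $d=2$. Then:
\begin{description}
\item{\rm (i)} formula \eqref{e:V} holds for all $x\in\bR^d$ and $y\in D$, uniformly on sets where $|x|+|y|+H(y)$ is bounded;

\item{\rm (ii)} for every $x\in\bR^d$, the laws of $\{X_{ts};0\leq s\leq1\}$ under $\bP_x$ satisfy the large deviation principle on $C([0,1],\bR^d)$ as $t\downarrow0$, with speed $1/t$. The rate function is $\frac12\int_0^1|\dot f(s)|^2ds$ for absolutely continuous $f$ with $f(0)=x$, and $\infty$ otherwise.
\end{description}
\end{theorem}

\begin{lemma}
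Condition \eqref{e:T} holds in the three cases listed in Theorem \ref{T:Var}.
\end{lemma}

\noindent{\bf Proof.} By compactness it suffices to consider sequences $r_n\to0$ and $\gamma_n\to\gamma$ in ${\cal G}_R$. The integrands in \eqref{e:T} are bounded by $\omega(1)$, and they tend to $0$ unless $\gamma(s)\in\Sigma(\mu)$. Since $\gamma$ is bi-Lipschitz, dominated convergence settles the first case.

In general the integral is at most $2r_n^{2-d}\nu(\Gamma_n)$, where $\Gamma_n$ is the $r_n$-neighbourhood of the image of $\gamma_n$. In the second case, $\nu(\Gamma_n)=O(|\Gamma_n|^{1-1/d})=O(r_n^{d-2+1/d})$, which suffices.

If $d=2$, then $\limsup_n\nu(\Gamma_n)\leq\nu(\Gamma)$, where $\Gamma$ is the image of $\gamma$. For small $s$, split $\Gamma$ into $O(1/s)$ arcs of diameter at most $s$. By the Cauchy--Schwarz inequality, the pairs in $\Gamma\times\Gamma$ at distance at most $s$ have $\nu\otimes\nu$-measure at least a constant times $s\nu(\Gamma)^2$. If $\nu(\Gamma)>0$, this forces $\int_\Gamma\int_\Gamma|z-w|^{-1}d\nu\,d\nu=\infty$, contrary to the boundedness of $T$. \qed

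\begin{proposition}\label{P:Dav}
Under \eqref{e:T}, for every $M\geq1$,
$$
\limsup_{t\downarrow0}\ \sup_{|x|,|y|\leq M,\ y\in D}\Big(t\log\frac{q(t,x,y)}{1+H(y)}+\frac{|x-y|^2}2\Big)\leq0 .
$$
\end{proposition}

\noindent{\bf Proof.} Fix $A\geq2$. If $r\leq1$ and $\nu(B(z,Nr))\leq\theta r^{d-1}$, then $\eta_r(z)\leq\theta+Ce^{-N/2}$. Also $Au\leq4A^2+u^2/16$ for all $u$. In \eqref{e:TV}, choose first $\sigma$ and then $\theta>0$ and $N\geq16A$, depending only on $A$ and $d$, so that
\begin{equation}\label{e:good}
\int|q-p|(r^2,z,w)\,e^{A|z-w|/r}dw\leq1\quad\hbox{whenever }\nu(B(z,Nr))\leq\theta r^{d-1}.
\end{equation}
Put $L=|x-y|$, $v=L/t$, $n=\lfloor L^2/(A^2t)\rfloor+1$ and $r=\sqrt{t/n}$. Then $vr\leq A$. Define the open set
$$
O=\{z:\nu(B(z,2Nr))>\theta r^{d-1}\}.
$$
The cost of a rectifiable curve is its length outside $O$ plus $1/A$ times its length in $O$. Let $\psi(z)$ be the infimum of the costs of curves from $x$ to $z$. Then $\psi$ is $1$-Lipschitz and $\psi(x)=0$.

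We claim that, for every $z$,
\begin{equation}\label{e:step}
\int q(r^2,z,w)e^{v(\psi(w)-\psi(z))}dw\leq CA^de^{A^2/2}.
\end{equation}
If $\nu(B(z,Nr))\leq\theta r^{d-1}$, this follows from \eqref{e:good} and the Gaussian estimate $\int p(1,0,w)e^{A|w|}dw\leq CA^de^{A^2/2}$. Otherwise $B(z,Nr)\subset O$. With $u=|z-w|/r$, the exponent in \eqref{e:step} is then at most $u$ for $u<N$, and at most $Au\leq u^2/16$ for $u\geq N$. So \eqref{e:tail} proves the claim in this case.

Use \eqref{e:step} for the first $n-1$ time steps. For the last step, \eqref{e:one} gives $q(r^2,z,y)e^{v|z-y|}\leq Ce^{2A^2}r^{-d}(1+H(y))$. Hence, uniformly in $x$ and $y$ as $t\downarrow0$,
\begin{equation}\label{e:Dav}
t\log\frac{q(t,x,y)}{1+H(y)}\leq-L\psi(y)+\frac{L^2}2+\frac{L^2\log(CA^d)}{A^2}+o(1).
\end{equation}

It remains to prove that $\psi(y)\geq L-o(1)$ uniformly, since we can then let $A\to\infty$. Assume $L>0$. Let $\gamma:[0,\ell]\to\bR^d$ be a unit speed curve from $x$ to $y$ of cost at most $L+1$. Then $\ell\leq R:=A(2M+1)$. Put $e=(y-x)/L$ and $f(s)=e\cdot(\gamma(s)-x)-s/A$. As in the rising sun lemma, consider
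$$
E=\{s\in[0,\ell]:f(s)=\max_{[0,s]}f\}.
$$
The running maximum of $f$ is $(1-1/A)$-Lipschitz and is locally constant off $E$. Therefore
\begin{equation}\label{e:sun}
L-\ell/A=f(\ell)\leq(1-1/A)|E| .
\end{equation}

For $s<s'$ in $E$ we have $e\cdot(\gamma(s')-\gamma(s))\geq(s'-s)/A$. Reparametrize $\gamma|_E$ by $e\cdot(\gamma(s)-x)$, interpolate linearly across the gaps, and continue in the direction $e$. This produces a curve $\tilde\gamma\in{\cal G}_R$, and
$$
|E\cap\gamma^{-1}(O)|\leq A|\tilde\gamma^{-1}(O)|\leq\frac A\theta\int_0^Rr^{1-d}\nu\big(B(\tilde\gamma(s),2Nr)\big)ds .
$$
Since $r\leq\sqrt t$, the right side tends to $0$ uniformly, by \eqref{e:T}. The cost of $\gamma$ equals $\ell/A+(1-1/A)|\gamma^{-1}(\bR^d\setminus O)|$. By \eqref{e:sun}, this is at least $L-o(1)$. \qed

\noindent{\bf Proof of Theorem \ref{T:Var}.} By Proposition \ref{P:Dav}, and Theorem \ref{T:rem} with $h=t^{1/3}$,
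\begin{equation}\label{e:two}
e^{-CH(y)-o(1/t)}\leq e^{|x-y|^2/(2t)}q(t,x,y)\leq(1+H(y))e^{o(1/t)},
\end{equation}
uniformly for bounded $x$ and bounded $y\in D$. This proves (i).

For (ii), the bound \eqref{e:tail} gives, for $M^2\geq16t$,
$$
\bP_x\Big(\sup_{j\geq0}\ \max_{0\leq k<2^j}2^{j/4}\big|X_{t(k+1)2^{-j}}-X_{tk2^{-j}}\big|>M\Big)\leq C\sum_{j\geq0}2^je^{-M^22^{j/2}/(16t)}\leq Ce^{-M^2/(16t)}.
$$
So the laws are exponentially tight. Let $0=s_0<s_1<\dots<s_m\leq1$. Since $H$ is locally integrable, \eqref{e:two} gives the large deviation bounds for $(X_{ts_1},\dots,X_{ts_m})$ on compact sets and on open sets. The rate function is $\sum_i|y_i-y_{i-1}|^2/(2(s_i-s_{i-1}))$, with $y_0=x$, as for Brownian motion. Exponential tightness, the Dawson--G\"artner theorem and the inverse contraction principle \cite[Sections 4.2 and 4.6]{DZ} now give the path principle. Its rate function is the supremum of the finite-dimensional ones, which is the one in (ii). \qed

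\section{Sharpness}\label{S:5}

In this section $d\geq3$, and we write $z=(z_1,z')\in\bR\times\bR^{d-1}$. We use the small ball estimate $\bP(\sup_{s\leq t}|W_s|<r)\geq ce^{-Ct/r^2}$. It holds both for Brownian motion started at $0$ and for the bridge from $0$ to $0$ of duration $t$.

\begin{theorem}\label{T:opt}
Let $\phi$ be a modulus, with $F,h_t,\rho_t$ as in \eqref{e:scales}. There is a vector field $b\in\K_{d,1}$ with $\omega\leq C\phi$ such that the kernels $q_\pm$ of the drifts $\pm b$ satisfy
$$
\log\frac{q_+(t,0,e_1)}{p(t,0,e_1)}\geq cF(\rho_t),\qquad\log\frac{q_-(t,0,e_1)}{p(t,0,e_1)}\leq-cF(h_t)
$$
along a sequence $t\downarrow0$. If $\int_0^1F(r)dr<\infty$, these inequalities hold for all small $t$.
\end{theorem}

Thus both sides of \eqref{e:mod} and \eqref{e:power} are optimal. Moreover,
$$
F(h_t)=\phi(h_t)^{2/3}t^{-1/3},\qquad F(\rho_t)=\phi(\rho_t)^2t^{-1},
$$
and $h_t,\rho_t\geq t$ for small $t$. A modulus can tend to zero arbitrarily slowly, so neither side of \eqref{e:Kato} can be improved on $\K_{d,1}$.

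\medskip

\noindent{\bf Proof.} Let $K=K(d)\geq1$ be a large constant. If $\int_0^1F<\infty$, put $f=F$. Otherwise choose $t_k\downarrow0$ so fast that the set ${\cal R}=\{h_{t_k},K\rho_{t_k}:k\geq1\}$ satisfies $\sum_{r\in{\cal R}}\phi(r)<\infty$. In that case put $f=\sup_{r\in{\cal R}}F(r){\bf 1}_{(0,r]}$. In both cases $f$ is non-increasing, $f\leq F$ and $\int_0^1f<\infty$. For the times in question, $f=F$ at $h_t$ and at $K\rho_t$.

Let $b(z)=f(|z'|)e_1$. Integrating in $z_1$ and using the rearrangement inequality in $z'$, we obtain
$$
\int_{B(x,r)}\frac{|b(z)|\,dz}{|x-z|^{d-1}}\leq C\int_0^rf(s)ds,\qquad\int_{B(x,r)}|b|\,dz\leq Cr\int_0^rf(s)s^{d-2}ds\leq Cr^{d-1}\phi(r).
$$
Thus $b\in\K_{d,1}$ and $\omega\leq C\phi$.

The mollified drift has the form $f^\eps(z')e_1$, so the last $d-1$ coordinates of the diffusion form a Brownian motion. Conditioning on them gives
\begin{equation}\label{e:shear}
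\frac{q^\eps_\pm(t,0,e_1)}{p(t,0,e_1)}=\bE\exp\Big(\pm\frac Jt-\frac{J^2}{2t}\Big),\qquad J=\int_0^tf^\eps(Y_s)ds,
\end{equation}
where $Y$ is a Brownian bridge in $\bR^{d-1}$ from $0$ to $0$ of duration $t$.

If $\eps\leq h_t/2$ and $\sup|Y|\leq h_t/2$, then $J\geq tF(h_t)$. With the minus sign, \eqref{e:shear} is therefore at most
$$
e^{-F(h_t)}+Ce^{-ch_t^2/t}\leq Ce^{-cF(h_t)} .
$$

For the plus sign we need a tail bound on $J$. Since $f(r)\leq\phi(1)(1+1/r)$ and $d-1\geq2$, Brownian motion in $\bR^{d-1}$ satisfies $\sup_z\bE\int_0^sf^\eps(z+W_u)du\leq C_\phi\sqrt s$ for $s\leq1$. Khasminskii's lemma and the Markov property give, for large $\theta$,
$$
\bE\exp\Big(\theta\int_0^tf^\eps(W_u)du\Big)\leq2^{1+4C_\phi^2\theta^2t}.
$$
Each half of the bridge, run from its endpoint, has a bounded density with respect to Brownian motion. Taking $\theta$ to be a small multiple of $1/t$, we get $\bP(J>1)\leq Ce^{-c_\phi/t}$ for small $t$, uniformly in $\eps$.

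Let $\eps\leq\rho_t/2$. The event $\{\sup|Y|\leq K\rho_t/2\}$ has probability at least $ce^{-CF(\rho_t)/K^2}$. On it, $J\geq tF(K\rho_t)\geq tF(\rho_t)/K$. When $J\leq1$, the exponent in \eqref{e:shear} with the plus sign is at least $J/(2t)$. So the expectation is at least
$$
e^{F(\rho_t)/(2K)}\Big(ce^{-CF(\rho_t)/K^2}-Ce^{-c_\phi/t}\Big).
$$
Take $K\geq4C$. Since $F(\rho_t)\to\infty$ and $F(\rho_t)=o(1/t)$, this exceeds $e^{F(\rho_t)/(8K)}$ for small $t$. Letting $\eps\downarrow0$ proves both inequalities. \qed

\begin{theorem}\label{T:fail}
Let $S\subset\bR^d$ be a Borel set that is not purely unrectifiable, and let $0<\delta\leq\delta_0$. There is a vector field $b$ with weak form bound $\delta$, locally bounded outside a compact subset of $S$, such that
$$
\liminf_{t\downarrow0}t\log q(t,x,y)>-|x-y|^2/2
$$
for all $(x,y)$ in a non-empty open set with $y\in D$.
\end{theorem}

\noindent{\bf Proof.} Let $a,\alpha\in(0,1)$ be chosen below. The set $S$ meets some $C^1$ arc in positive length. Take a density point of the intersection and suitable orthonormal coordinates. We find $L>0$, an $\alpha$-Lipschitz map $\zeta:\bR\to\bR^{d-1}$ and a compact set $E_1\subset[0,L]$ with $|E_1|\geq L/2$, such that
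$$
E=\{(s,\zeta(s)):s\in E_1\}\subset S .
$$
Define $b(z)=ae_1/{\rm dist}(z,E)$. Then $|b(z)|\leq2a/|z'-\zeta(z_1)|$. Since $d-1\geq2$, the fractional Hardy inequality \cite{H} in $\bR^{d-1}$ states that $\int|z'|^{-1}g^2dz'\leq C\|(-\Delta)^{1/4}g\|_2^2$. Applying it on each slice $\{z_1={\rm const}\}$ gives \eqref{e:F} with $\lambda=1$ and bound $Ca$. Fix $a$ so that $Ca\leq\delta$.

Put $u=L/t$ and $\gamma(s)=(us,\zeta(us))$. The endpoints $x_0=\gamma(0)$ and $y_0=\gamma(t)$ do not depend on $t$. Let $0<\eps\leq r$. The points of $B(\gamma(s)+8re_2,2r)$ are at distance at least $2r$ from $E$, and at most $10r$ if $us\in E_1$. So on this ball $b^\eps=fe_1$, where $0\leq f\leq a/r$, and $f\geq a/(11r)$ if $us\in E_1$.

Let $z\in B(x_0+8re_2,r)$, and let $W$ be a Brownian motion started at $0$. Put $\Omega=\{\sup_{s\leq t}|W_s|<r\}$ and
$$
\Theta_s=b^\eps(z+\gamma(s)-x_0+W_s)-\dot\gamma(s)+ue_1 .
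$$
We set $\Theta_s=0$ after $|W|$ reaches $r$. Then $\int_0^t|\Theta_s|^2ds\leq V:=t(a^2/r^2+\alpha^2u^2)$. On $\Omega$ we also have $u\int_0^te_1\cdot\Theta_s\,ds\geq aL/(22r)$.

Let $M=\int_0^t\Theta_s\cdot dW_s$. By Girsanov's theorem,
\begin{align*}
\int_{B(y_0,10r)}q^\eps(t,z,w)dw&\geq\bE\Big[\exp\Big(M-ue_1\cdot W_t-\frac12\int_0^t|\Theta_s-ue_1|^2ds\Big);\Omega\Big]\\
&\geq\exp\Big(-\frac{L^2}{2t}+\frac{aL}{22r}-\frac V2-ur\Big)\,\bE[e^M;\Omega].
\end{align*}
By the Cauchy--Schwarz inequality,
$$
\bE[e^M;\Omega]\geq\bP(\Omega)^2/\bE e^{-M}\geq ce^{-Ct/r^2-V/2}.
$$
Letting $\eps\downarrow0$, we obtain
$$
\bP_z\big(X_t\in B(y_0,10r)\big)\geq c\exp\Big(-\frac{L^2}{2t}+\frac{aL}{22r}-\frac{Ct}{r^2}-\frac{\alpha^2L^2}t-\frac{Lr}t\Big).
$$
Take $r=Kt/(aL)$ with $K=K(d)$ large. Then $aL/(22r)-Ct/r^2\geq2c_2a^2L^2/t$ for some $c_2=c_2(d)\in(0,1/4)$, while $Lr/t=K/a$. Put $\theta=c_2a^2$ and choose $\alpha=\sqrt\theta$. The last probability is then at least $ce^{-K/a}\exp(-(\frac12-\theta)L^2/t)$.

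Now add a time interval of length $\theta t$ at each end. On the first, use \eqref{e:ball} to go from $x$ to $B(x_0+8re_2,r)$. On the last, use \eqref{e:rough} to go from $B(y_0,10r)$ to $y\in D$. Since $r$ is a constant multiple of $t$, this yields
$$
\liminf_{t\downarrow0}t\log q(t,x,y)\geq-(1+2\theta)\Big(\big(\tfrac12-\theta\big)L^2+\frac C\theta\big(|x-x_0|^2+|y-y_0|^2\big)\Big).
$$
At $(x_0,y_0)$ the right side equals $-(\frac12-2\theta^2)L^2$, which is larger than $-|x_0-y_0|^2/2$. By continuity, the right side exceeds $-|x-y|^2/2$ in a neighbourhood of $(x_0,y_0)$. \qed

\end{document}
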